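\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[theo]{Question}
\newtheorem{exmp}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Hecke neighbours without entropy]{Hecke neighbours without entropy and continued fraction patterns in almost all multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be any badly approximable number. We prove that each finite pattern occurs infinitely often in the continued fraction expansion of $n\alpha$, for a set of $n$ of natural density one. This answers a question of Einsiedler, Fishman and Shapira, which Aka and Gonen Cohen had answered under a positive entropy assumption. On logarithmic average over $n$, the frequencies of the patterns tend to their Gauss--Kuzmin values. For quadratic $\alpha$ they do so along a set of natural density one, which was known under the generalized Riemann hypothesis.

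These results come from an equidistribution theorem for the Hecke neighbours of an arbitrary invariant probability measure of the geodesic flow. Escape of mass is controlled by comparing the two ends of an excursion into the cusp.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns the effect of multiplication by an integer on continued fractions. For an irrational $\alpha$, let $a_k(\alpha)$ be its partial quotients and $q_k(\alpha)$ the denominators of its convergents. The number $\alpha$ is \emph{badly approximable} when the $a_k(\alpha)$ are bounded. By a \emph{pattern} we mean a non-empty finite word in the positive integers. Einsiedler, Fishman and Shapira showed that the multiples of an irrational number never share an eventual bound on their partial quotients \cite[Theorem~1.11]{EFS}, and they asked for much more.

\begin{que}[{\cite[Question~5.7]{EFS}}]\label{que}
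Given a badly approximable $\alpha$ and a pattern $w$, must $w$ occur infinitely often in the expansion of some positive integer multiple of $\alpha$?
\end{que}

Aka and Shapira \cite{AS} treated quadratic irrationals. Aka and Gonen Cohen \cite{AGC} recently gave a positive answer whenever the number of patterns of length $k$ in $\alpha$ grows exponentially with $k$. This leaves the numbers of low complexity, such as those with Sturmian or automatic partial quotients. We answer the question for every $\alpha$, and we show that almost every multiple works (Theorem~\ref{theo:patterns}). As in \cite{AGC}, we deduce this from statements about invariant measures.

\subsection{Hecke neighbours: rigidity and mass}

Let $G=\SL_2(\R)$, let $X=G/\SL_2(\Z)$ be the space of unimodular lattices in $\R^2$, and let $m_X$ be its Haar probability measure. Put
\[
a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad A=\{a_t\},\qquad U=\{u(s)\}.
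\]
Let $\sys(x)$ be the length of a shortest non-zero vector of $x$, and fix the compact set
\[
K=\{x\in X:\sys(x)\geq 1/6\}.
\]
Weak-$*$ convergence is tested against $C_c$, so limits may lose mass.

A \emph{tower} is a sequence of lattices $y=(\Lambda_n)_{n\geq1}$ such that $\Lambda_1\in X$, $\Lambda_{mn}\subset\Lambda_n$ for all $m,n$, and $\Lambda_1/\Lambda_n$ is cyclic of order $n$. The towers form the $G$-space $Y=(G\times\mathbb P^1(\widehat\Z))/\SL_2(\Z)$. Define
\[
\pi_n(y)=n^{-1/2}\Lambda_n\in X,\qquad b_m(y)=(m^{-1/2}\Lambda_{mn})_{n\geq1}\in Y.
\]
These maps are continuous, proper and $G$-equivariant, and $\pi_n\circ b_m=\pi_{mn}$. For an $A$-invariant probability measure $\sigma$ on $Y$ we write
\[
\mu_n=(\pi_n)_*\sigma.
\]
The $\mu_n$ are Hecke neighbours of $\mu_1$ in the sense of \cite{AGC}. Every $A$-invariant probability measure on $X$ occurs as $\mu_1$, and we allow any of its invariant lifts $\sigma$.

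\begin{theo}[Rigidity on average]\label{theo:rigid}
Let $f\in C_c(X)$ satisfy $m_X(f)=0$. Then
\[
\frac1N\sum_{n\leq N}|\mu_n(f)|\longrightarrow0\qquad(N\to\infty),
\]
uniformly over all $A$-invariant probability measures $\sigma$ on $Y$.
\end{theo}

This would say nothing if the $\mu_n$ converged to zero. Excluding that is the main difficulty.

\begin{theo}[Mass of typical Hecke neighbours]\label{theo:mass}
Let $\sigma$ be an $A$-invariant probability measure on $Y$.
\begin{enumerate}
\item[(i)] For every non-empty open $V\subset X$, the set $\{n:\mu_n(V)>0\}$ has natural density one.
\item[(ii)] For every $\eps>0$ there are $c>0$ and $N_0$ such that
\[
\sum_{n\leq N,\ \mu_n(K)<c}\frac1n\leq\eps\log N\qquad(N\geq N_0).
\]
The constants may be chosen uniformly when $\sigma$ ranges over a uniformly tight family.
\end{enumerate}
\end{theo}

When $\mu_1$ is ergodic of positive entropy, \cite{AGC} proves that all its Hecke neighbours form a uniformly tight family. An example there shows that this fails in zero entropy. In the other direction, Lindenstrauss \cite{Ladelic} and Einsiedler and Lindenstrauss \cite{EL23} classified, with no entropy assumption, the probability measures invariant under large adelic diagonal groups. Those theorems apply to averages over multiplicative F{\o}lner sets, which intervals are not, and they leave open the possibility that all the mass escapes. The bounded orbits in \cite[Theorem~1.11]{EFS} cannot escape, but orbits which merely avoid a pattern can.

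\subsection{An arithmetic equidistribution theorem}

Recall that $D\subset\mathbb N$ has logarithmic density one if $\sum_{n\in D,\,n\leq N}1/n\sim\log N$.

\begin{theo}\label{theo:equi}
Let $\sigma$ be an $A$-invariant probability measure on $Y$. There are numbers $c_n>0$ and a set $D$ of logarithmic density one such that
\[
c_n^{-1}\mu_n\longrightarrow m_X\qquad(n\to\infty,\ n\in D).
\]
\end{theo}

We do not prove that $c_n\to1$, so partial escape of mass is not excluded. It has no effect on the statistics of continued fractions. Nor do we obtain anything along the powers of one prime, which \cite{AGC} handles in positive entropy.

\subsection{Continued fraction patterns}

We use the following condition, which every badly approximable number satisfies:
\begin{equation}\label{eq:hyp}
\liminf_{l\to\infty}\ \inf_{k\geq0}\ \bigl(a_{k+1}(\alpha)\cdots a_{k+l}(\alpha)\bigr)^{1/l}<\infty .
\end{equation}

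\begin{theo}\label{theo:patterns}
Let $\alpha$ be an irrational number satisfying \eqref{eq:hyp}. There is a set $D\subset\mathbb N$ of natural density one such that each pattern occurs infinitely often in the expansion of $n\alpha$ for all sufficiently large $n\in D$. In particular, Question~\ref{que} has a positive answer.
\end{theo}

Let $\tau$ be the Gauss--Kuzmin measure $ds/((1+s)\log2)$ on $[0,1]$, and let $I_w$ be the interval of numbers whose expansion begins with $w$. Let $\fr_w(\beta,Q)$ be the proportion, among the $k\geq0$ with $q_k(\beta)\leq Q$, of those for which $a_{k+1}(\beta),a_{k+2}(\beta),\ldots$ begins with $w$.

\begin{theo}[Gauss--Kuzmin statistics]\label{theo:stats}
For every badly approximable $\alpha$ and every pattern $w$,
\[
\lim_{N\to\infty}\ \limsup_{Q\to\infty}\ \frac1{\log N}\sum_{n\leq N}\frac{|\fr_w(n\alpha,Q)-\tau(I_w)|}{n}=0 .
\]
\end{theo}

These are statistics of the entire expansion up to $Q$, whereas \cite{AGC} obtains them in selected windows. We do not know whether the logarithmic average can be replaced by the ordinary one for every such $\alpha$.

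\begin{exmp}
Infinitely many $n$ may have to be discarded: if $m^2-2n^2=-1$, then $n\sqrt2=[m;2m,2m,\ldots]$ (compare \cite[\S2]{AS}). Some condition on $\alpha$ is also needed. One can choose $a_k\to\infty$ inductively so that $k!$ divides $q_{2k}$. The partial quotients of $n\alpha$ are then eventually $na_{2k+1}$ and $a_{2k+2}/n$, so no pattern occurs infinitely often in any multiple.
\end{exmp}

\subsection{Applications to quadratic irrationals}

For a quadratic irrational $\beta$, the limit $\fr_w(\beta)=\lim_{Q\to\infty}\fr_w(\beta,Q)$ is the frequency of $w$ in the period. In this case we reach natural density.

\begin{theo}\label{theo:quad}
Let $\alpha$ be a real quadratic irrational. There is a set $D$ of natural density one such that $\fr_w(n\alpha)\to\tau(I_w)$ as $n\to\infty$ in $D$, for every pattern $w$.
\end{theo}

Aka and Shapira \cite{AS} proved this convergence for $n$ composed of finitely many given primes. Aka \cite{Aka} obtained a set of density one assuming the generalized Riemann hypothesis. Both results come with rates, while ours does not.

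\subsection{Overview of the argument and organization of the paper}

Section~\ref{sec:rigid} proves Theorem~\ref{theo:rigid}. A limit of averages of the $\mu_n$ need not be invariant under any Hecke correspondence. However, Elliott's dual form of the Tur\'an--Kubilius inequality \cite{Ell} shows that it is recurrent under the correspondences attached to $p/q$, for most large primes $p$ and $q$ of comparable size. A related use of large primes appears in \cite{Tao}. We then obtain positive entropy by the method of Bourgain and Lindenstrauss \cite{BL}, and $U$-invariance by the low entropy method of Lindenstrauss \cite{L}. The main theorem of \cite{L} involves only finitely many primes, so we give the argument in full.

Section~\ref{sec:mass} proves Theorems~\ref{theo:mass} and~\ref{theo:equi}, and contains the main new idea. An excursion of length $\ell$ into the cusp has two ends. The orbit beyond them is governed by two points $\theta^\pm$ of the circle, whose difference is $\pm e^{\ell}$. If the orbit mostly avoids $K$ beyond both ends, then $\theta^+$ and $\theta^-$ lie in a set $E$ of dimension close to $1/2$. This is not yet a contradiction, since $E-E$ may be the whole circle. Varying one prime factor $p$ of $n$ replaces $E$ by $p^{-1}E\cap p'^{-1}E$, whose dimension at a suitable scale is less than $1/2$. Varying a second prime factor $r$ makes the difference equidistribute, because it is divided by $r$. These two facts are incompatible.

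The applications to continued fractions are in Section~\ref{sec:apps}.

\section{Rigidity of Hecke neighbours}\label{sec:rigid}

\noindent We prove a stronger form of Theorem~\ref{theo:rigid}, in which $\sigma$ is only nearly invariant and may depend on the large prime factors of $n$. Norms of measures are total variation norms.

\begin{prop}\label{prop:rigid}
Let $f\in C_c(X)$ with $m_X(f)=0$, and let $\eps>0$. There is $z$ with the following property. Let $\sigma_1,\sigma_2,\ldots$ be probability measures on $Y$ such that $\sigma_{pn}=\sigma_n$ for all primes $p\leq z$ and all $n$, and $\|(a_t)_*\sigma_n-\sigma_n\|\leq1/z$ for $|t|\leq1$. Then
\[
\frac1N\sum_{n\leq N}|\sigma_n(f\circ\pi_n)|\leq\eps\qquad(N\geq z).
\]
\end{prop}

Suppose that this fails, and take counterexamples $(N,(\sigma_n))$ with $z\to\infty$. Along a subsequence, the weak-$*$ limits
\[
\nu=\lim\frac1N\sum_{n\leq N}(\pi_n)_*\sigma_n,\qquad \lambda_p=\lim\frac pN\sum_{n\leq N/p}(b_n)_*\sigma_n\quad(p\text{ prime})
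\]
exist. They are $A$-invariant and have mass at most one. We will show that $\nu$ is a multiple of $m_X$.

\subsection{Leafwise measures}

We recall some facts from \cite[\S\S6--7]{EL10}. On an $a_1$-invariant conull set $X_0$ there are Radon measures $\nu_x^U$ on $\R$, depending measurably on $x$, with $0$ in their support and normalised by $\nu_x^U([-1,1])=1$. They have the following properties.
\begin{itemize}
\item If $x,u(s)x\in X_0$, then $\nu^U_{u(s)x}$ is proportional to the translate of $\nu_x^U$ by $-s$. The measure $\nu^U_{a_1x}$ is proportional to the image of $\nu_x^U$ under $s\mapsto e^2s$.
\item A $\nu$-null set meets almost every leaf in a leafwise null set.
\item A finite $A$-invariant measure is $U$-invariant exactly when its leafwise measures are almost all Lebesgue. It has zero entropy exactly when they are almost all $\delta_0$.
\end{itemize}
We also use the maximal inequality of Lindenstrauss and Rudolph \cite[Theorem~A.1]{L}: for Borel $B\subset X$ and $c>0$,
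\begin{equation}\label{eq:LR}
\nu\Bigl\{x:\ \sup_{R>0}\frac{\nu_x^U\{|s|\leq R:u(s)x\in B\}}{\nu_x^U([-R,R])}>c\Bigr\}\ll\frac{\nu(B)}c .
\end{equation}

\begin{lem}\label{lem:leaf}
\begin{enumerate}
\item[(i)] Almost every $\nu_x^U$ is either $\delta_0$ or non-atomic.
\item[(ii)] Almost every $\nu_x^U$ is either Lebesgue or proportional to none of its non-trivial translates.
\item[(iii)] Let $\lambda$ be a finite $A$-invariant measure on $Y$ with $(\pi_p)_*\lambda\ll\nu$ and $(\pi_q)_*\lambda\ll\nu$. Then $\nu^U_{\pi_p(y)}=\nu^U_{\pi_q(y)}$ for $\lambda$-almost every $y$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\nu_x^U(\{0\})>0$, then $\nu^U_{a_kx}\to\delta_0$ as $k\to\infty$. By Poincar\'e recurrence, almost every such $x$ has $\nu_x^U=\delta_0$. Translating along the leaves gives (i).

The translations which preserve $\nu_x^U$ up to a scalar form a closed subgroup of $\R$, which $a_1$ dilates by $e^2$. By recurrence this subgroup is almost surely $\{0\}$ or $\R$. In the second case $\nu_x^U$ is proportional to $e^{cs}ds$, and recurrence forces $c=0$. This gives (ii).

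For (iii) we argue as in \cite[\S2.3]{AGC}. Both maps factor through the space $X'$ of pairs $(\Lambda_1,\Lambda_{pq})$, and induce $G$-equivariant finite coverings $X'\to X$. Lift $\nu$ through the first covering, with counting measure on the fibres. The image $\lambda'$ of $\lambda$ in $X'$ has an $A$-invariant density with respect to this lift. By the Hopf argument the density is constant along $U$-orbits on a conull set. Hence the leafwise measures of $\lambda'$ are the $\nu^U_{\pi_p(y)}$. The same holds with $q$ in place of $p$.
\end{proof}

\subsection{Recurrence along primes}

Put $\nu_p=(\pi_p)_*\lambda_p$. Since eventually $\sigma_{pn}=\sigma_n$, we have
\[
\nu_p=\lim\frac pN\sum_{n\leq N,\ p\mid n}(\pi_n)_*\sigma_n .
\]
In particular $\nu_p\leq p\nu$. The definition also gives $\lambda_P\leq2\lambda_p$ for primes $P/2<p\leq P$.

The functions $n\mapsto p1_{p\mid n}-1$ are asymptotically orthogonal on $[1,N]$, with mean squares tending to $p-1$. Bessel's inequality therefore gives $\sum_p|\nu_p(g)-\nu(g)|^2/(p-1)\leq\|g\|_\infty^2$ for $g\in C_c(X)$. Approximating in $L^1(\nu)$, for finitely many primes at a time, we get
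\begin{equation}\label{eq:elliott}
\sum_p\frac{|\nu_p(B)-\nu(B)|^2}{p}\leq1\qquad\text{for every Borel }B\subset X .
\end{equation}

\begin{lem}\label{lem:rec}
Let $Z$ be the set of $x\in X_0$ for which $\nu_x^U$ lies in a given Borel set of measures. Suppose that $\nu(Z)>0$, and let $E\subset Z$ be Borel with $\nu(Z\setminus E)<\nu(Z)/1000$. Then for arbitrarily large $P$ there is a tower $y$ such that $\pi_p(y)\in E$ for at least nine tenths of the primes $p\in(P/2,P]$, and all these points have the same leafwise measure.
\end{lem}

\begin{proof}
Call $p$ good if $\nu_p(Z)>\nu(Z)/2$ and $\nu_p(Z\setminus E)<\nu(Z)/500$. By \eqref{eq:elliott}, the other primes have a convergent sum of reciprocals. So there are arbitrarily large $T$ for which they form an arbitrarily small proportion of the primes in $(T/4,T]$. Hence there are arbitrarily large good primes $P$ such that $99\%$ of the primes in $(P/2,P]$ are good.

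Let $Y'=\pi_P^{-1}(Z)$, so that $\lambda_P(Y')>\nu(Z)/2$. By Lemma~\ref{lem:leaf}(iii), for $\lambda_P$-almost every $y\in Y'$ the points $\pi_p(y)$ with $P/2<p\leq P$ have the same leafwise measure, and so lie in $Z$. For good $p$ in this range,
\[
\lambda_P(Y'\setminus\pi_p^{-1}E)\leq2\nu_p(Z\setminus E)<\lambda_P(Y')/125 .
\]
Averaging over $p$ gives the required $y$.
\end{proof}

\subsection{Positive entropy}

We need the following consequence of Gallagher's prime number theorem \cite[Theorem~7]{G70}. There is an absolute $\kappa_0\in(0,1/10)$ such that, for large $P$, at least a third of the primes in $(P/2,P]$ are inert in any given quadratic field of discriminant at most $P^{\kappa_0}$ in absolute value. Indeed, for small $\kappa_0$ that theorem gives $\sum_{P/2<p\leq P}\chi(p)\log p\leq P/20$ for the character of the field, since a possible exceptional zero contributes a negative term.

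\begin{lem}\label{lem:entropy}
Almost every $\nu_x^U$ is non-atomic.
\end{lem}

\begin{proof}
Otherwise $Z=\{x\in X_0:\nu_x^U=\delta_0\}$ has positive measure, and $\nu|_Z$ has zero entropy. Put $\kappa=\kappa_0/5$. A \emph{$\delta$-tube} is a set $\{a_tgx:|t|\leq1,\ \|g-1\|\leq\delta\}$. There is a compact $E\subset Z$ with $\nu(Z\setminus E)<\nu(Z)/1000$ such that:
\begin{enumerate}
\item[(a)] for all small $\delta$, the set $E$ is covered by $\delta^{-\kappa/4}$ $\delta$-tubes;
\item[(b)] $\sys(a_tx)\geq e^{-t/4}$ for all $x\in E$ and all $t\geq t_0$, for some $t_0$.
\end{enumerate}
Both are standard. For (a), use the cross-section described in Section~\ref{subsec:coding}. The partition by partial quotients has finite entropy for the induced measure, because return times are integrable. The induced system has zero entropy by Abramov's formula. The Shannon--McMillan--Breiman and Egorov theorems show that, outside a set of small measure, only $e^{o(k)}$ central blocks of length $2k$ occur. Such a block determines a point of the cross-section up to a sign and an error $O(2^{-k})$. For (b), the ergodic theorem applied to the bounded function $\log\sys(a_1x)-\log\sys(x)$, together with recurrence, gives $\log\sys(a_tx)=o(t)$ almost everywhere.

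Take $P$ and $y=(\Lambda_n)$ from Lemma~\ref{lem:rec}, and put $\delta=P^{-4}$. Implied constants may depend on $E$. Assign each prime $p\in(P/2,P]$ with $\pi_p(y)\in E$ to one of the $P^\kappa$ tubes containing $\pi_p(y)$. If $p\neq q$ share a tube, there is a matrix $\phi$ with
\[
\phi\Lambda_p=\Lambda_q,\qquad\det\phi=q/p,\qquad\|\phi\|\ll1,
\]
whose off-diagonal entries are $O(P^{-4})$. The matrix $\gamma=p\phi$ maps each of $\Lambda_1$ and $\Lambda_p$ into itself. It is not scalar, since its determinant $pq$ is not a square.

Since $\Lambda_p\subset\Lambda_1\subset p^{-1}\Lambda_p$, the lattice $\Lambda_1$ has two independent vectors of length $O(P^{1/2})$, and its non-zero vectors have length $\gg P^{-1/2}$. So its non-zero endomorphisms have norm $\gg P^{-1}$. Any two of the matrices $\gamma$, from any tubes, have additive commutator $O(P^{-2})$. Thus they all commute, and they lie in one two-dimensional $\Q$-algebra $F$.

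Suppose that $F$ is not a field. Then each $\gamma$ has integer eigenvalues. Their differences from $\gamma_{11}$ have product $O(P^{-6})$, so one eigenvalue $j$ satisfies $|j-\gamma_{11}|\ll P^{-3}$. Applying $\gamma-j$ to a bounded basis of $\pi_p(y)$ gives a non-zero vector $(O(P^{-3}),O(P))$ in $\pi_p(y)$. At time $t=2\log P$ this contradicts (b).

So $F$ is a quadratic field, with norm $\det$. A prime $p$ which shares its tube is not inert in $F$, because $pq$ is a norm. Hence more than four fifths of the primes in $(P/2,P]$ are not inert.

It remains to bound the discriminant $d_F$. Some tube receives $k\geq P^{1-2\kappa}$ primes; fix one of them, $p$. The binary form $p\det$ is integer-valued on the lattice $L=\{\phi\in F:\phi\Lambda_p\subset\Lambda_1\}$. This lattice contains $k$ distinct elements of norm $\|\phi\|\ll1$, not all on a line. Choose two of them spanning a sublattice of largest possible finite index $I$. All $k$ elements then have coordinates in $[-1,1]$ with respect to this pair, so $k\leq9I$. The form has discriminant $O(P^2)$ on the sublattice. Its discriminant on $L$ is therefore $O(P^2/k^2)$, and this is $d_F$ times a non-zero square. Thus $|d_F|\ll P^{4\kappa}$, contradicting the choice of $\kappa_0$.
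\end{proof}

\subsection{Unipotent invariance}

\begin{lem}\label{lem:inv}
The measure $\nu$ is $U$-invariant.
\end{lem}

\begin{proof}
Suppose that $Z=\{x\in X_0:\nu_x^U\text{ is not Lebesgue}\}$ has positive measure. Discarding a null set, we may assume that for $x\in Z$ the measure $\nu_x^U$ is non-atomic and proportional to none of its non-trivial translates. We choose four subsets of $Z$.
\begin{itemize}
\item $X_1$ is a compact set on which $x\mapsto\nu_x^U$ is continuous.
\item $X_2$ consists of the $x$ such that, for every $R>0$, we have $u(s)x\in X_1$ for at least nine tenths of the $s\in[-R,R]$ with respect to $\nu_x^U$.
\item $X_3$ consists of the $x$ such that every subinterval of $[-1,1]$ of length at most $\kappa$ has $\nu_x^U$-measure at most $1/10$. Here $\kappa>0$ is small.
\item $E$ is a compact set of points $x$ such that, for every $L\geq1$, we have $a_{-k}x\in X_2\cap X_3$ for all but $L/100$ of the integers $k\in[0,L)$.
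\end{itemize}
By Lusin's theorem, \eqref{eq:LR}, non-atomicity and the maximal ergodic theorem, we can arrange that $\nu(Z\setminus E)<\nu(Z)/1000$. The points $\pi_p(y)$ in Lemma~\ref{lem:rec} are distinct, since $\sqrt{p/q}$ is irrational. So there are distinct, arbitrarily close points $x,x'\in E$ with $\nu_x^U=\nu_{x'}^U$. Write
\[
x'=\exp(W)x,\qquad W=\begin{pmatrix}w_0&w_+\\w_-&-w_0\end{pmatrix},\qquad W\to0 .
\]
We cannot have $w_0=w_-=0$, since $\nu_x^U$ would then be proportional to a non-trivial translate. The points $\xi=a_{-k}u(s)x$ and $\xi'=a_{-k}u(s)x'$ satisfy $\xi'=\exp(W')\xi$, where
\[
W'=\begin{pmatrix}w_0+sw_-&e^{-2k}(w_+-2sw_0-s^2w_-)\\e^{2k}w_-&-w_0-sw_-\end{pmatrix}.
\]

Put $\Psi(R)=R|w_0|+R^2|w_-|$ and define $R_0$ by $\Psi(R_0)=1$. Then $R_0\to\infty$ as $W\to0$. For $R\in[R_0,R_0^{3/2}]$ we have
\begin{equation}\label{eq:psi}
1\leq\Psi(R)\leq R_0,\qquad R|w_-|\leq R_0^{-1/2},\qquad\Psi(R)|w_-|\leq R_0^{-1}.
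\end{equation}
Consider the integers $l$ with $R=e^{2l}$ in this range, and put $k=\lfloor\frac12\log\Psi(R)\rfloor$. The map $l\mapsto k$ is injective, and $0\leq k\leq l$. These $l$ make up about a third of the integers in $[0,\frac34\log R_0]$. By the definition of $E$, we can choose one with
\[
a_{-l}x\in X_3,\qquad a_{-k}x\in X_2,\qquad a_{-k}x'\in X_2 .
\]
Then $\xi,\xi'\in X_1$ for at least eight tenths of the $s\in[-R,R]$, with respect to $\nu_x^U$. Outside two intervals of length $\kappa R$ we have $|2sw_0+s^2w_-|\geq\kappa^2\Psi(R)/8$ on $[-R,R]$, and these intervals carry at most two tenths of the measure. Choose $s$ with both properties. Then $\nu_\xi^U=\nu_{\xi'}^U$. The upper right entry of $W'$ is bounded and bounded away from zero, and the other entries tend to zero by \eqref{eq:psi}.

In the limit we obtain points $\xi$ and $u(r)\xi$ of $X_1$, with $r\neq0$, which have the same leafwise measure. So $\nu_\xi^U$ is proportional to a non-trivial translate, a contradiction.
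\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid} and Theorem~\ref{theo:rigid}]
An ergodic $U$-invariant probability measure on $X$ is either $m_X$ or carried by a closed $U$-orbit \cite{Dani}. Points on closed $U$-orbits diverge under $a_{-t}$, so they form a $\nu$-null set. Thus $\nu$ is a multiple of $m_X$.

Split the sum defining $\nu$ according to the sign of $\sigma_n(f\circ\pi_n)$. Along a subsequence, the two parts converge to $A$-invariant measures dominated by $\nu$. As $m_X$ is $A$-ergodic, both are multiples of $m_X$, and both annihilate $f$. Hence $N^{-1}\sum_{n\leq N}|\sigma_n(f\circ\pi_n)|\to0$, contrary to the choice of the counterexamples. Theorem~\ref{theo:rigid} is the case $\sigma_n=\sigma$.
\end{proof}

\section{Mass of Hecke neighbours}\label{sec:mass}

\noindent Lattices with a non-zero vector on a coordinate axis are null for every finite $A$-invariant measure, and we ignore them in this section. For a tower $y$ we abbreviate $x_n=\pi_n(y)$. Implied constants are absolute unless indicated otherwise.

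\subsection{Excursions into the cusp}

Put $H(x)=\max\{0,-2\log\sys(x)\}$. Since $m\Lambda_n\subset\Lambda_{mn}\subset\Lambda_n$, we have
\begin{equation}\label{eq:lip}
|H(x_{mn})-H(x_n)|\leq\log m .
\end{equation}
Suppose that $H(x)>0$. Up to sign, $x$ has a unique primitive vector $v=(v_1,v_2)$ of length less than one, which we call its \emph{short vector}. Put
\[
t^+=-\log|v_1|,\qquad t^-=\log|v_2|,\qquad\ell(x)=t^+-t^-\geq H(x).
\]
The times at which $a_tv$ is short form a subinterval of $[t^-,t^+]$ containing $0$. Choose $v'\in x$ with $\det(v,v')=1$, and define the \emph{ends} of the excursion by
\[
\theta^+=v_1'/v_1,\qquad\theta^-=v_2'/v_2 .
\]
These are irrational and well defined modulo one, and
\begin{equation}\label{eq:diff}
\theta^--\theta^+=1/(v_1v_2)=\pm e^{\ell(x)} .
\end{equation}

\begin{lem}\label{lem:height}
For every $A$-invariant probability measure on $X$ and every $\eps\in(0,1/2)$, the set where $H\geq1/\eps$ and $\ell>H/\eps$ has measure at most $2\eps$.
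\end{lem}

\begin{proof}
If $t_0$ is the midpoint of $[t^-,t^+]$, then $H(a_tx)\geq\ell-2|t-t_0|-\log2$. So when $\ell\geq1/\eps$, we have $H\geq\eps\ell$ for a time at least $(1-2\eps)\ell$, out of an excursion lasting at most $\ell$. Now apply the ergodic theorem.
\end{proof}

The next lemma says that a short vector rarely lies in $\Lambda_q$. Its proof is a form of Gallagher's larger sieve \cite{G71}.

\begin{lem}\label{lem:sieve}
Let $\sigma$ be an $A$-invariant probability measure on $Y$, and let $Q,L\geq1$. Then
\[
\sum_{\substack{Q<q\leq2Q\\q\text{ prime}}}\sigma\{y:\ \Lambda_1\text{ has a short vector lying in }\Lambda_q,\text{ and }\ell(\Lambda_1)\leq L\}\ll LQ^{2/3}.
\]
\end{lem}

\begin{proof}
Fix $y$ and put $T=Q^{1/3}$. Up to sign, there are $O(T)$ primitive vectors $v\in\Lambda_1$ such that $a_tv$ is short for some $t\in[0,T]$. Let $k_q$ be the number of them in $\Lambda_q$. The determinant of two of them is a non-zero integer of size at most $e^T$, and it is divisible by $q$ if both lie in $\Lambda_q$. Therefore
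\[
\sum_qk_q\leq\sum_q\Bigl(1+\binom{k_q}2\Bigr)\ll Q+T^3\ll Q .
\]
A vector with $\ell\leq L$ is short for time at most $L$. Average over $t\in[0,T]$ and integrate over $y$.
\end{proof}

\subsection{Leaving the cusp}

Let $E(Q,\eta)\subset\R/\Z$ be the set of irrational $\theta$ for which at most $\eta\log Q$ indices $k\geq1$ satisfy $q_k(\theta)\leq Q$. The following bound is an elementary case of the covering estimates in \cite{ELMV,KKLM}.

\begin{lem}\label{lem:cover}
For every $\eps>0$ there is $\eta>0$ such that $E(Q,\eta)$ is covered by $O_\eps(Q^{1+\eps})$ arcs of length $Q^{-2}$.
\end{lem}

\begin{proof}
Let $k\geq0$ be maximal with $q_k\leq Q$. Then $\theta$ is within $1/(q_kQ)$ of its $k$-th convergent. Given $a_1,\ldots,a_k$, we therefore need at most $3Q/q_k\leq3(Q/(a_1\cdots a_k))^{1+\eps/2}$ arcs. The total is at most $3Q^{1+\eps/2}\sum_{k\leq\eta\log Q}\zeta(1+\eps/2)^k$.
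\end{proof}

Let $\eta_1$ correspond to $\eps=1/100$, and put $E_P=E(P^{9/16},\eta_1)$ and $\eta_0=\eta_1/20$. For $x$ with $H(x)>0$ and a prime $p$, define
\[
J(x,p)=[t^--\log p,\,t^-]\cup[t^+,\,t^++\log p].
\]
We say that $x$ is \emph{$p$-rich} if $a_tx\in K$ for at least a proportion $\eta_0$ of the times $t\in J(x,p)$.

\begin{lem}\label{lem:rich}
Let $P$ be large and $P<p\leq2P$. If $x$ is not $p$-rich, then both its ends lie in $E_P$.
\end{lem}

\begin{proof}
Suppose that $\theta^+\notin E_P$; the other end is symmetric. Let $p_k/q_k$ be a convergent of $\theta^+$, and put $\omega=q_k\theta^+-p_k$. The primitive vector $q_kv'-p_kv$ equals $(v_1\omega,\ v_2\omega+q_k/v_1)$. At time $t=t^++\log q_k$, its first coordinate has size at most $1$ and its second has size between $1/2$ and $3/2$. A unimodular lattice with a primitive vector of length in $[1/2,2]$ has $\sys\geq1/2$. So the orbit lies in $K$ during $[t-\frac12,t]$. For even $k\geq2$ these intervals are disjoint, since $q_{k+2}\geq2q_k$. Those with $q_k\leq P^{9/16}$ lie in $J(x,p)$, and have total length at least $(\frac9{16}\eta_1\log P-1)/4$. This exceeds $2\eta_0\log p$.
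\end{proof}

\subsection{Varying two prime factors}

For distinct primes $p,p'\in(P,2P]$, put
\[
F_{p,p'}=\{\varphi\in\R/\Z:\ p\varphi\in E_P\text{ and }p'\varphi\in E_P\}.
\]
The point of the next lemma is that $2\cdot1.03<17/8$. We write $\|\cdot\|$ for the distance to the nearest integer.

\begin{lem}\label{lem:two}
For all but $O(P^{1.99})$ pairs $(p,p')$, the set $F_{p,p'}$ is covered by $O(P^{1.03})$ arcs of length $P^{-17/8}$.
\end{lem}

\begin{proof}
We may assume that $P$ is large. Put $\delta=P^{-9/8}$, and let $\mathcal G$ be a maximal $\delta$-separated subset of $E_P$. Then $|\mathcal G|\ll P^{9/16+1/100}$. To $\varphi\in F_{p,p'}$ attach points $\omega,\omega'\in\mathcal G$ within $\delta$ of $p\varphi$ and $p'\varphi$. They satisfy
\begin{equation}\label{eq:quad}
\|p'\omega-p\omega'\|\leq4P^{-1/8}.
\end{equation}
Suppose that two points have the same pair $(\omega,\omega')$. Their difference is within $2\delta/P$ of a multiple of $1/p$ and of a multiple of $1/p'$. Since $4\delta/P<1/(pp')$, it is within $2\delta/P$ of zero. So each pair accounts for $O(1)$ arcs of length $P^{-17/8}$. It suffices to show that \eqref{eq:quad} has $O(P^{3.02})$ solutions $(\omega,\omega',p,p')$.

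By Dirichlet's theorem, each $\omega$ is within $1/(qP)$ of a reduced fraction with denominator $q\leq P$. There are $O(P^{3/8})$ points $\omega\in\mathcal G$ for which $q<P^{1/8}$. They contribute $O(P^{3/8}|\mathcal G|P^2)=O(P^{2.95})$ solutions. For any other $\omega$, the points $j\omega$ are $1/(2q)$-separated when $j$ runs through an interval of length $q/2$. So for given $\omega'$ and $p$, there are $O((P/q)\cdot qP^{-1/8})=O(P^{7/8})$ values of $p'$. This contributes $O(|\mathcal G|^2P^{15/8})=O(P^{3.02})$ solutions.
\end{proof}

We now use Vinogradov's exponential sum estimate, in the form
\begin{equation}\label{eq:vino}
\sum_{R<r\leq2R}e^{2\pi i\xi/r}\ll R\exp\Bigl(-2^{-18}\frac{(\log R)^3}{(\log\xi)^2}\Bigr)\qquad(R\geq2,\ \xi\geq R^5),
\end{equation}
where $r$ runs over the integers; see \cite[Theorem~8.25]{IK} and \cite[Lemma~4.1]{MRSTT}.

\begin{lem}\label{lem:local}
Let $y$ be a tower such that $\Lambda_1$ has a short vector $v$, and put $\ell=\ell(\Lambda_1)$. Let $P,R\geq2$ satisfy
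\[
8\log R\leq\ell,\qquad\log P\leq2^{-22}(\log R)^3/\ell^2 .
\]
Let $S$ be the set of pairs of primes $(p,r)\in(P,2P]\times(R,2R]$ such that $v\notin\Lambda_p$, $v\notin\Lambda_r$, the vector $\sqrt{pr}\,v$ has length less than one, and $x_{pr}$ is not $p$-rich. Then $|S|\ll P^{0.995}R$.
\end{lem}

\begin{proof}
We may assume that $P$ is large. The hypotheses give $4P^2\leq R$. Let $\theta^\pm$ be the ends of $\Lambda_1$, as real numbers, defined using $v'$.

Suppose that $(p,r)$ and $(p',r)$ lie in $S$, with $p\neq p'$. Then $v$ generates the cyclic group $\Lambda_1/\Lambda_{pp'r}$, so $v'+jv\in\Lambda_{pp'r}$ for some integer $j$. For each $m$ dividing $pp'r$, the lattice $\Lambda_m$ has basis $(mv,v'+jv)$. Put
\[
\varphi^\pm=\frac{\theta^\pm+j}{pp'r}.
\]
The ends of $x_{pr}$ are $p'\varphi^\pm$, and those of $x_{p'r}$ are $p\varphi^\pm$. By Lemma~\ref{lem:rich}, both $\varphi^+$ and $\varphi^-$ lie in $F_{p,p'}$. By \eqref{eq:diff},
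\begin{equation}\label{eq:indiff}
\xi/r\in F_{p,p'}-F_{p,p'}\pmod 1,\qquad\text{where }\xi=e^\ell/(pp').
\end{equation}

Fix a pair $(p,p')$ which is not exceptional in Lemma~\ref{lem:two}. The difference set is then covered by $O(P^{2.06})$ arcs of length $P^{-17/8}$. For $1\leq k\leq P^3$ we have $R^5\leq k\xi\leq e^{2\ell}$, so \eqref{eq:vino} bounds the sum with $k\xi$ in place of $\xi$ by $O(RP^{-4})$. By the Erd\H{o}s--Tur\'an inequality, the points $\xi/r$, for integers $R<r\leq2R$, have discrepancy $O(P^{-3})$ modulo one. Hence \eqref{eq:indiff} holds for $O(RP^{-0.065})$ values of $r$.

Adding the exceptional pairs and the pairs $p=p'$, we find $O(P^{1.99}R)$ triples $(p,p',r)$ with $(p,r),(p',r)\in S$. The Cauchy--Schwarz inequality gives $|S|^2\ll P^{1.99}R^2$.
\end{proof}

Put $c_0=2^{-27}$. We call a pair of primes $(p,r)$ \emph{admissible} for $x\in X$ if
\begin{equation}\label{eq:adm}
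10\log r\leq H(x),\qquad\ell(x)\leq(\log p)^{10},\qquad\log p\leq c_0(\log r)^3/\ell(x)^2 .
\end{equation}
These conditions imply $p<r$.

\begin{prop}\label{prop:key}
Let $\sigma$ be an $A$-invariant probability measure on $Y$, and let $P_0\geq4$. Choose $n$ uniformly in $\{1,\ldots,N\}$ and, independently, $y$ according to $\sigma$. Outside an event of probability $O(P_0^{-0.004})$, the following holds. Whenever $p\geq P_0$ and $r$ are primes dividing $n$ and $(p,r)$ is admissible for $x_n$, the lattice $x_n$ is $p$-rich.
\end{prop}

\begin{proof}
Suppose that $(p,r)$ violates the conclusion. Let $V\in\Lambda_n$ be $\sqrt n$ times the short vector of $x_n$. Let $q$ be $p$ or $r$, and write $n=mq$. The vector $V/\sqrt m\in x_m$ has length less than one, so it is a multiple of the short vector of $x_m$. The multiplier is $\pm1$ or $\pm q$.

Suppose that it is $\pm1$. Then $\ell(x_m)\leq\ell(x_n)\leq(\log q)^{10}$, and the short vector of the first lattice of $b_my$ lies in its $q$-th lattice. Apply Lemma~\ref{lem:sieve} to $(b_m)_*\sigma$ and sum over $m\leq N/Q$. This case occurs with $Q<q\leq2Q$ with probability $O(Q^{-1/3}(\log Q)^{10})$.

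Otherwise $V/p\in\Lambda_{n/p}$ and $V/r\in\Lambda_{n/r}$. Now write $n=mpr$. Then $V/(pr)\in\Lambda_m$, and it has order $pr$ modulo $\Lambda_n$. It is primitive, since $V$ is primitive in $\Lambda_n\supset pr\Lambda_m$. So it gives the short vector of $x_m$, and it lies in neither $\Lambda_{mp}$ nor $\Lambda_{mr}$. Moreover
\[
\ell(x_n)\leq\ell(x_m)=\ell(x_n)+\log(pr)\leq2\ell(x_n).
\]
Let $P,R$ be the powers of two with $P<p\leq2P$ and $R<r\leq2R$. By \eqref{eq:adm}, Lemma~\ref{lem:local} applies to $b_my$, and $(p,r)$ lies in the corresponding set $S$. Summing over $m\leq N/(PR)$, we see that this happens with probability $O(P^{-0.005})$ for given $P$ and $R$. For each $P$, \eqref{eq:adm} allows only $O((\log P)^{10})$ values of $R$.

Summing over the powers of two $P,Q\geq P_0/2$ proves the proposition.
\end{proof}

\subsection{Dense supports}

We will use the standard sieve bound
\begin{equation}\label{eq:brun}
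\#\{n\leq N:\ n\text{ has no prime factor in }(e^a,e^b]\}\ll Na/b\qquad(1\leq a<b\leq\log N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:mass}(i)]
Let $B=\{n:\mu_n(V)=0\}$. For every compact $K'$ there is $f\in C_c(X)$ with $m_X(f)=0$ and $f\geq1_{K'}$ outside $V$. So Theorem~\ref{theo:rigid} gives
\begin{equation}\label{eq:escape}
\frac1N\sum_{n\leq N,\ n\in B}\mu_n(K')\longrightarrow0 .
\end{equation}
Fix such a function $f$ for $K'=K$. Let $\eps>0$ be small, and take $z$ from Proposition~\ref{prop:rigid}. Let $n^*$ be the largest divisor of $n$ with no prime factor at most $z$. Choose $M$ so that $n/n^*\leq M$ for all but $\eps N$ of the integers $n\leq N$.

Let $L_0$ be large in terms of $\eps$, $z$ and $M$, and let $N$ be large. Summing \eqref{eq:brun} over dyadic ranges of $L$ shows that all but $\eps N$ of the $n\leq N$ have the following property. For \emph{every} $L\in[L_0,2\log N]$ there are primes $p,r$ dividing $n$ with
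\begin{equation}\label{eq:ranges}
L^{1/3}\leq\log p\leq L^{1/2},\qquad L^{0.9}\leq\log r\leq L^{0.95}.
\end{equation}

Given $n$ and $y$, put $L=H(x_{n^*})$, and let $p$ be the least prime factor of $n^*$ with $\log p\geq L^{1/3}$. If $L\geq L_0$ and $p$ exists, let $\sigma_{n,y}$ be the average of $\delta_{a_ty}$ over $t\in J(x_{n^*},p)$. Otherwise put $\sigma_{n,y}=\sigma$. For each $y$, these measures satisfy the hypotheses of Proposition~\ref{prop:rigid}. So, with $(n,y)$ random as in Proposition~\ref{prop:key},
\begin{equation}\label{eq:rare}
\mathbb P\bigl(\sigma_{n,y}(f\circ\pi_n)\geq\eta_0/2\bigr)\leq2\eps/\eta_0 .
\end{equation}

We claim that the event in \eqref{eq:rare} contains the event $n\in B$, up to probability $O(\eps)$. By \eqref{eq:escape} and Lemma~\ref{lem:height}, we may assume that $H(x_n)\geq2L_0$ and $\ell(x_n)\leq H(x_n)/\eps$. We may also assume that $H(x_1)\leq\log N$, that $n/n^*\leq M$, and that $n$ has the property \eqref{eq:ranges}. By \eqref{eq:lip}, we then have $|H(x_n)-L|\leq\log M$ and $L_0\leq L\leq2\log N$. So $p$ exists and satisfies \eqref{eq:ranges}. With $r$ as in \eqref{eq:ranges}, the pair $(p,r)$ is admissible for $x_n$, because $(\log r)^3/\ell(x_n)^2\gg\eps^2L^{0.7}$. By Proposition~\ref{prop:key}, we may assume that $x_n$ is $p$-rich.

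The short vectors of $x_n$ and $x_{n^*}$ are proportional, with ratio between $M^{-1/2}$ and $M^{1/2}$ in absolute value. So the endpoints of $J(x_n,p)$ and $J(x_{n^*},p)$ differ by at most $\frac12\log M$, which is negligible compared with $\log p$. For $n\in B$ the orbit of $x_n$ almost surely avoids $V$, so $f\geq1_K$ along it. This proves the claim. Hence $B$ has upper density $O(\eps)$ for every $\eps$.
\end{proof}

\subsection{Positive mass and equidistribution}

In the last proof, $\log p$ was much smaller than the length of the excursion. To obtain a positive proportion of time in $K$, we need the two to be comparable. This is the only place where logarithmic density is required.

\begin{lem}\label{lem:scale}
Let $y$ be a tower with $H(x_1)\leq\log N$, and let $0<a<b\leq1/10$. Let $B$ be the set of $n\leq N$ with $H(x_n)\geq1/a$ which have no prime factor $p$ with $aH(x_n)\leq\log p\leq bH(x_n)$. If $b/a$ is sufficiently large, then
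\[
\sum_{n\in B}\frac1n\ll\frac{\log N}{\log(b/a)} .
\]
\end{lem}

\begin{proof}
Consider the pairs $(n,p)$ with $n\in B$, $p$ prime, and $2aH(x_n)\leq\log p\leq bH(x_n)/2$. By \eqref{eq:lip} we have $np\leq N^2$. Suppose that $np=n'p'$ for two such pairs. By \eqref{eq:lip}, the numbers $H(x_n)$ and $H(x_{n'})$ are within a factor two of each other. So $p'$ lies in the range forbidden for $n$, and therefore $p'=p$. Thus the products $np$ are distinct, and $\sum1/(np)\ll\log N$. For each $n$, Mertens' theorem gives $\sum_p1/p\gg\log(b/a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:mass}(ii)]
Choose $n\leq N$ with probability proportional to $1/n$, and $y$ according to $\sigma$. This law of $n$ is a mixture of uniform laws on initial intervals, so Proposition~\ref{prop:key} still applies. For large $N$ we have $H(x_1)\leq\log N$ outside probability $\eps$. This is the only point at which $N_0$ depends on $\sigma$.

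Apply Lemma~\ref{lem:scale} twice, together with Lemma~\ref{lem:height} and Proposition~\ref{prop:key}. We find $\eps_1,\eps_2,H_0>0$, depending only on $\eps$, such that the following holds outside probability $O(\eps)$. If $H=H(x_n)\geq H_0$, then $\ell=\ell(x_n)\leq H/\eps$, there are primes $r,p$ dividing $n$ with
\[
\eps_1H\leq\log r\leq H/10,\qquad\eps_2H\leq\log p\leq c_0\eps_1^3\eps^2H,
\]
and $x_n$ is $p$-rich. Indeed, such a pair is admissible when $H_0$ is large. Since $J(x_n,p)\subset[-2\ell,2\ell]$, the orbit spends a proportion at least $\eta_0\eps\eps_2/2$ of this interval in $K$.

If instead $H(x_n)<H_0$, then $\sys(a_tx_n)\geq1$ for some $|t|\leq H_0+1$. The orbit then spends time at least one in $K$ during $[-H_0-2,H_0+2]$. So there is $c'=c'(\eps)>0$ such that, outside probability $O(\eps)$,
\[
\sup_{T>0}\frac1{2T}\int_{-T}^T1_K(a_tx_n)\,dt\geq c' .
\]
Given $n$, the maximal ergodic theorem bounds the probability of this inequality by $O(\mu_n(K)/c')$. That is at most $1/2$ when $\mu_n(K)<c$, for a suitable $c=c(\eps)>0$. Hence the event $\mu_n(K)<c$ has probability $O(\eps)$.
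\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:equi}]
Fix $f_1\in C_c(X)$ with $f_1\geq1_K$, and put $c_n=\mu_n(f_1)/m_X(f_1)$. This is positive, since almost every orbit enters the interior of $K$. For $f\in C_c(X)$, the function $f'=f-m_X(f)f_1/m_X(f_1)$ has integral zero, and
\begin{equation}\label{eq:ratio}
|c_n^{-1}\mu_n(f)-m_X(f)|\leq m_X(f_1)\,|\mu_n(f')|/\mu_n(K).
\end{equation}
By Theorems~\ref{theo:rigid} and~\ref{theo:mass}(ii), the right-hand side tends to zero in logarithmic density. It does so uniformly for $\sigma$ in a uniformly tight family. A diagonal argument over a suitable countable family of functions $f$ gives the set $D$.
\end{proof}

\section{Arithmetic applications}\label{sec:apps}

\subsection{Towers and continued fractions}\label{subsec:coding}

For irrational $\beta$ put $x_\beta=u(-\beta)\Z^2$. For irrational $\alpha$, let $y_\alpha$ be the tower with
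\[
\Lambda_n=\{(p-q\alpha,\,q):\ p\in\Z,\ q\in n\Z\}.
\]
Then
\begin{equation}\label{eq:tower}
\pi_n(y_\alpha)=a_{-\frac12\log n}\,x_{n\alpha}.
\end{equation}

We recall the classical coding of the geodesic flow; see \cite{Series} and \cite[\S9.6]{EW}. For a pattern $w$, or for the empty word with $I_\emptyset=(0,1)$, let $\mathcal C_w$ be the set of lattices with a basis
\[
\Bigl(\pm\frac s{1+ss'},\ 1\Bigr),\quad\Bigl(\mp\frac1{1+ss'},\ s'\Bigr),\qquad s\in I_w,\quad0<s'<1 .
\]
The set $\mathcal C_\emptyset$ is a cross-section for the lattices with no non-zero vector on an axis. The return map shifts the two-sided sequence formed by the partial quotients of $s$ and $s'$. The measure induced by $m_X$ has density proportional to $(1+ss')^{-2}$. Apart from an initial segment, the orbit $a_tx_\beta$ meets $\mathcal C_\emptyset$ exactly at the times $t=\log q_k(\beta)$, and then $s=[0;a_{k+1}(\beta),a_{k+2}(\beta),\ldots]$.

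Put $\psi_w(x)=\#\{t\in[0,1):a_tx\in\mathcal C_w\}$. This function is bounded, supported in $K$, and continuous outside a closed $m_X$-null set. We have $m_X(\psi_w)=\tau(I_w)m_X(\psi_\emptyset)>0$, and
\begin{equation}\label{eq:count}
\#\{k:\ q_k(\beta)\leq e^T,\ w\text{ occurs at position }k+1\}=\int_0^T\psi_w(a_tx_\beta)\,dt+O(1).
\end{equation}

\subsection{Occurrence and statistics of the patterns}

\begin{proof}[Proof of Theorem~\ref{theo:patterns}]
By \eqref{eq:hyp}, there are intervals $[\log q_k(\alpha),\log q_{k+l}(\alpha)]$ of length $\asymp_\alpha l$ with $l\to\infty$. The orbit of $x_\alpha$ crosses $\mathcal C_\emptyset$ about $l$ times in such an interval, so it spends a fixed positive proportion of the interval in $K$. Hence the averages of $\delta_{a_ty_\alpha}$ over these intervals have a non-zero weak-$*$ limit point. Normalise it to an $A$-invariant probability measure $\sigma$.

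Given $w$, choose a non-empty open set $V$ on which $\psi_w\geq1$. By Theorem~\ref{theo:mass}(i), we have $\mu_n(V)>0$ for a set of $n$ of natural density one. For such $n$, \eqref{eq:tower} shows that the forward orbit of $x_{n\alpha}$ spends infinite time in $V$. By \eqref{eq:count}, the pattern $w$ occurs infinitely often in $n\alpha$. There are countably many patterns, so a diagonal argument gives a single set $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:stats}]
The forward orbit of $y_\alpha$ is relatively compact. So the limit points of $T^{-1}\int_0^T\delta_{a_ty_\alpha}\,dt$, as $T\to\infty$, form a uniformly tight family of $A$-invariant probability measures. Given $N$, choose $T_j\to\infty$ such that $Q=e^{T_j}$ realises the limit superior and these averages converge to some $\sigma$. By \eqref{eq:tower}, the corresponding averages for $x_{n\alpha}$ converge to $\mu_n$.

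Let $\eps>0$. Choose $\psi_w^-\leq\psi_w\leq\psi_w^+$ in $C_c(X)$ with $m_X(\psi_w^+-\psi_w^-)\leq\eps$, and do the same for $\psi_\emptyset$. Suppose that the left-hand side of \eqref{eq:ratio} is at most $\eps$ for these four functions. Then \eqref{eq:count} shows that every limit point of $\fr_w(n\alpha,e^{T_j})$ is within $O(\eps)$ of $\tau(I_w)$. The remaining $n\leq N$ have $\sum1/n=o(\log N)$, uniformly in $\sigma$, and the frequencies are bounded by one.
\end{proof}

\subsection{Quadratic irrationals}

\begin{proof}[Proof of Theorem~\ref{theo:quad}]
Implied constants may now depend on $\alpha$. Let $\sigma$ be a limit point as in the previous proof. Let $\Theta_n\subset(0,1)$ be the period of $n\alpha$ under the Gauss map $\Phi$, and put $L_n=\sum_{\theta\in\Theta_n}\log(1/\theta)$. Then $k/\log q_k(n\alpha)\to|\Theta_n|/L_n$, so \eqref{eq:count} gives $\mu_n(K)\gg|\Theta_n|/L_n$. We will show that for every small $\eps>0$ there is $\eta>0$ such that, for large $N$,
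\begin{equation}\label{eq:goal}
|\Theta_n|\geq\eta L_n/4\qquad\text{for all but }O(\eps N)\text{ integers }n\leq N .
\end{equation}
Together with Theorem~\ref{theo:rigid}, this shows that the right-hand side of \eqref{eq:ratio} tends to zero in natural density. The theorem then follows as in the previous proof, with a diagonal argument over $w$.

Let $d$ and $A_0$ be the discriminant and the leading coefficient of the minimal polynomial of $\alpha$ over $\Z$. The elements of $\Theta_n$ have discriminant $d_n=dn^2/g_n^2$, where $g_n$ divides $A_0$. So any given $\theta$ lies in $O(1)$ of the sets $\Theta_n$.

\emph{Separation.} Let $n\leq N$, and let $\theta\in\Theta_n$ have leading coefficient $B>0$ and conjugate $\bar\theta$. Then $\bar\theta<-1$ and $B(\theta-\bar\theta)=\sqrt{d_n}$. So $B\leq B|\bar\theta|\ll N$, and similarly $1/\theta\ll N$. For two distinct such numbers $\theta,\theta'$, the product $BB'(\theta-\theta')(\bar\theta-\bar\theta')$ is a non-zero integer, because $B\theta$ and $B'\theta'$ are algebraic integers. Hence $|\theta-\theta'|\gg N^{-2}$. Let $\eta$ correspond to $\eps$ in Lemma~\ref{lem:cover}, and put $E=E(N,\eta)$. Then
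\begin{equation}\label{eq:few}
\sum_{n\leq N}|\Theta_n\cap E|\ll_\eps N^{1+\eps}.
\end{equation}

\emph{Length of the period.} The number $\xi=e^{L_n}$ is a unit in the order of discriminant $d_n$. So every prime factor of $n$ not dividing $A_0$ divides the non-zero integer $(\xi-\bar\xi)^2\leq4e^{2L_n}$. The field has $O(L)$ units $\xi\in(1,e^L]$. Thus only $O(N^{4\eps})$ primes divide some $n$ with $L_n<N^{2\eps}$. At most $O(N^{1-\eps})$ integers $n\leq N$ are divisible by such a prime exceeding $N^{5\eps}$. By \eqref{eq:brun}, only $O(\eps N)$ have no prime factor exceeding $N^{5\eps}$. So $L_n\geq N^{2\eps}$ for all but $O(\eps N)$ integers $n\leq N$.

\emph{Conclusion.} Put $k=\lfloor\eta\log N\rfloor+1$, and sum $\sum_{i<k}\log(1/\Phi^i\theta)$ over $\theta\in\Theta_n$. The total is $kL_n$. A term with $\theta\notin E$ is at most $\log(2q_k(\theta))\leq\log(2N)$, and every term is $O(k\log N)$. Therefore
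\[
L_n\leq2|\Theta_n|/\eta+O(\log N)\,|\Theta_n\cap E| .
\]
If $L_n\geq N^{2\eps}$ and $|\Theta_n|<\eta L_n/4$, then $|\Theta_n\cap E|\gg N^{2\eps}/\log N$. By \eqref{eq:few}, this happens for $o(N)$ values of $n$. This proves \eqref{eq:goal}.
\end{proof}

\end{document}
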